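\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}
\title{Counting binary rotation words by their slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the formula of Frid and Jamet for the number of binary rotation words of a given length. The original proof rests on the structure theory of Sturmian words. The present one needs only the cyclic order of the points $0,\alpha,\ldots,n\alpha$ on the circle. It shows that the slopes $\alpha\in(0,1/2)$ of a rotation word form a single interval, unless the positions of one of its letters are in arithmetic progression.
\end{abstract}

\section{Introduction}
A {\it binary rotation word} records the visits of an orbit of a rotation to an arc. Given a number $\alpha$ and an arc $[\beta,\gamma)$ of the circle $\mathbb{R}/\mathbb{Z}$, it is the word $w=w_0\cdots w_n$ with
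\[
w_k=\begin{cases}1 & \mbox{if } k\alpha \bmod 1\in[\beta,\gamma),\\ 0 & \mbox{otherwise.}\end{cases}
\]
Infinite words of this kind were studied by Rote \cite{rote}. Arcs of length $\alpha$ give the finite Sturmian words, which were counted, among others, by Lipatov \cite{lipatov} and Mignosi \cite{mignosi}. Berstel and Pocchiola \cite{bp} recovered their number by applying Euler's relation in the plane of parameters. Cassaigne and Frid \cite{cf} took this method to rotation words with a fixed length of the arc, where a new difficulty arises: different regions of parameters may give the same word.

The exact number of all binary rotation words was found by Frid and Jamet \cite{fj}, whose proof is the only earlier one known to us. Following Berstel and Vuillon \cite{bv}, they encode a rotation word by a pair of Sturmian words. They count the pairs along the Farey series and then find all words that come from several pairs. This last step is the long one. It uses special, standard and central words, directive sequences, and a bound on powers in Sturmian languages.

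In this paper we keep their plan of overcounting and then correcting, and we meet the same exceptional words with the same multiplicities. But in place of pairs of Sturmian words we count the connected components of the set of slopes of each word. The overcount then becomes a one-dimensional Euler relation, in the spirit of \cite{bp}. The exceptional words are found by watching two points of the circle pass each other. The proof of the formula is self-contained and uses neither Sturmian words nor continued fractions.

\section{Main statement}
Let $f(n)$ denote the number of binary rotation words of length $n$. Let $\varphi$ be Euler's function, and put $\Phi(t)=\sum_{1\le p\le t}\varphi(p)$.

\begin{theorem}[Frid and Jamet]\label{t:main}
For every $n\ge3$,
\begin{equation}\label{e:main}
f(n+1)=n^2+3n+4+\frac12\sum_{p=3}^n\varphi(p)(n^2-p^2+n+p)-f_1(n)-2\sum_{l=2}^{n-1}f_2(n,l).
\end{equation}
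Here
\[
f_1(n)=\begin{cases}2\sum_{i=k}^{2k}\Phi(i+1) & \mbox{if } n=2k+1,\\[2pt]
2\sum_{i=k}^{2k-1}\Phi(i+1)+\Phi(k) & \mbox{if } n=2k,\end{cases}
\]
and, with $g(n,l)=n-l+1+(n\bmod(l+1))$ and $h(n,l)=\min(l+1,n-l)$,
\[
f_2(n,l)=\Bigl(\frac12\Bigl\lfloor\frac n{l+1}\Bigr\rfloor g(n,l)-h(n,l)\Bigr)(\varphi(l+1)-1)
+h(n,l)\Bigl(\frac{\varphi(l+1)}2-1\Bigr).
\]
\end{theorem}

As in \cite{fj}, the formula implies that
\[
f(n)=\frac{3n^4}{4\pi^2}+O(n^3\log n).
\]
Indeed, $f_1(n)=O(n^3)$ and $f_2(n,l)=O(n^2)$. So, up to $O(n^3)$, the right side of \eqref{e:main} equals $\frac12\sum_{p\le n}\varphi(p)(n^2-p^2)=\int_1^n t\,\Phi(t)\,dt$, and we can insert the classical estimate $\Phi(t)=3t^2/\pi^2+O(t\log t)$ \cite[Theorem 330]{hw}.

The remaining sections prove Theorem \ref{t:main}. The integer $n\ge3$ is fixed throughout.

\section{Rotations and Farey intervals}
Call a real number $\alpha$ a {\it slope} of a finite word $w=w_0w_1\cdots$ if some arc of $\mathbb{R}/\mathbb{Z}$ contains all the points $k\alpha$ with $w_k=1$ and none of those with $w_k=0$. A slope of $w$ is also a slope of each factor of $w$, and of the {\it complement} $\bar w$, obtained by exchanging the two letters.

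The two constant words are rotation words. For a nonconstant word $w$, we can always adjust the arc so that its ends avoid the finitely many points $k\alpha$. So it does not matter whether arcs include their ends, and the set of slopes of $w$ is open. This set is also invariant under $\alpha\mapsto\alpha+1$ and $\alpha\mapsto-\alpha$. Therefore $w$ is a rotation word if and only if the open set
\[
A(w)=\{\alpha\in(0,1/2)\mid \alpha \mbox{ is a slope of } w\}
\]
is nonempty. Denote the number of connected components of $A(w)$ by $c(w)$.

The denominator of a rational number always refers to lowest terms. The {\it Farey intervals of order $m$} are the open intervals into which the fractions of denominator at most $m$ cut the real line. The interval $(0,1/2)$ contains $\varphi(p)/2$ fractions of each denominator $p\ge3$, and no other fractions. We need three simple and well-known facts; the first goes back to the work of S\'os \cite{sos} and Sur\'anyi \cite{suranyi}.

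\begin{claim}\label{c:order}
While $\alpha$ moves in a Farey interval of order $m$, the points $0,\alpha,\ldots,m\alpha$ stay distinct and keep their cyclic order. So all numbers in this interval are slopes of the same words of length $m+1$.
\end{claim}
Indeed, $i\alpha$ and $j\alpha$ meet only when $(j-i)\alpha$ is an integer.

\begin{claim}\label{c:cluster}
Let $q/p$ be in lowest terms, $3\le p\le n$. For $\alpha=q/p$, the points $0,\alpha,\ldots,n\alpha$ occupy the vertices of a regular $p$-gon, with one residue class of indices modulo $p$ at each vertex. For $\alpha=q/p+\varepsilon$ with small $|\varepsilon|$, each vertex splits into a cluster, in which the indices increase if $\varepsilon>0$ and decrease if $\varepsilon<0$.
\end{claim}
Indeed, the point of index $k$ is displaced by $k\varepsilon$.

\begin{claim}\label{c:between}
Two distinct fractions in $(0,1)$ with the same denominator are separated by a fraction of smaller denominator.
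\end{claim}
Indeed, $q/p<q/(p-1)<(q+1)/p$ for $0<q<p-1$.

\medskip
The total number of components is now easy to find.

\begin{lemma}\label{l:total}
Summing over the nonconstant words $w$ of length $n+1$, we have
\[
\sum_w c(w)=n(n+1)+\frac12\sum_{p=3}^n\varphi(p)\bigl(n(n+1)-p(p-1)\bigr).
\]
\end{lemma}
{\sc Proof.} Partition $(0,1/2)$ into Farey intervals of order $n$ and the fractions between them. By Claim \ref{c:order}, the open set $A(w)$ is a union of such pieces. Each of its components has one more interval than it has fractions. So $c(w)$ is the number of these intervals in $A(w)$ minus the number of these fractions in $A(w)$.

From $N$ distinct points of the circle, arcs cut out exactly $N(N-1)$ nonempty proper subsets. Hence each interval lies in $A(w)$ for $n(n+1)$ words $w$, and each fraction of denominator $p$ does so for $p(p-1)$ words. Match each fraction with the interval to its right. This gives the sum over $p$, and the leftmost interval gives the term $n(n+1)$. \hfill $\Box$

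\medskip
It remains to find the words with $c(w)>1$.

\section{Properties of slopes}
The first lemma compares slopes on the two sides of a fraction.

\begin{lemma}\label{l:swap}
Let $q/p$ be in lowest terms, $3\le p\le n$. Suppose that a word $u_0\cdots u_p$ has a slope in each of the two Farey intervals of order $p$ adjacent to $q/p$. If $u_0\ne u_p$, then $u_1=\cdots=u_{p-1}$.
\end{lemma}
{\sc Proof.} By Claims \ref{c:order} and \ref{c:cluster}, the two cyclic orders of the indices $0,\ldots,p$ differ only by the exchange of the neighbours $0$ and $p$. Reading the letters around the circle, we thus get $01v$ in one order and $10v$ in the other, where $v$ is a rearrangement of $u_1\cdots u_{p-1}$. In both circular words the 1s are contiguous. The first forces $v\in1^*0^*$ and the second forces $v\in0^*1^*$, so $v$ is constant. \hfill $\Box$

\medskip
The second lemma locates the slope from the distances between successive 1s. It is a version of two classical facts: the indices of the neighbours of $0$ are the denominators of the Farey interval, and these denominators determine the interval (see \cite{suranyi,bkpt}). Frid and Jamet make a similar use of two unequal distances, in terms of directive sequences.

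\begin{lemma}\label{l:return}
Let $a\ge3$ and $0<e<a$.
\begin{enumerate}
\item[(i)] Every slope $\alpha\in(0,1/2)$ of $10^{a-1}1$ lies in the same Farey interval of order $a-1$ as some fraction $b/a\in(0,1/2)$ in lowest terms.
\item[(ii)] All slopes in $(0,1/2)$ of the words $10^{e-1}10^{a-1}1$ and $10^{a-1}10^{e-1}1$ lie in a single Farey interval of order $a-1$.
\end{enumerate}
\end{lemma}
{\sc Proof.} (i) The arc contains $0$ and $a\alpha$. So, for some integer $b$, it contains the image of the real segment between $0$ and $a\alpha-b$. Suppose that a fraction $m/j$ with $0<j<a$ lies between $\alpha$ and $b/a$, ends included. Then $j\alpha-m=j(\alpha-m/j)$ lies between $0$ and $a(\alpha-b/a)=a\alpha-b$. Thus $j\alpha$ is in the arc, although the letter at position $j$ is $0$. This contradiction shows that $\alpha$ and $b/a$ lie in one Farey interval of order $a-1$. In particular, $b/a$ is in lowest terms and, since $a-1\ge2$, it belongs to $(0,1/2)$.

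(ii) Let $\alpha$ be such a slope, and take $b/a$ from (i). Each of the two words has a factor of length $a$ with exactly two 1s, at distance $e$: it is a prefix of the first word and a suffix of the second. By Claim \ref{c:order}, this factor also has the slope $b/a$. Its two 1s must then sit at adjacent vertices of the regular $a$-gon, that is,
\[
eb\equiv\pm1\pmod a.
\]
At most one $b$ with $0<b<a/2$ satisfies this condition, so $b$ does not depend on $\alpha$. \hfill $\Box$

\medskip
Let $w$ be a nonconstant word of length $n+1$. A {\it gap} of $A(w)$ is the closed interval, possibly a single point, between two consecutive components of $A(w)$. By Claim \ref{c:order}, its ends are fractions in $(0,1/2)$ of denominator at most $n$.

\begin{theorem}\label{t:gap}
Suppose that $A(w)$ has a gap, and let $p$ be the least denominator of a fraction in this gap. Then $w$ or $\bar w$ has the form $0^i(10^{d-1})^k10^j$, where $i,j,k\ge0$ and $d\ge p\ge3$.
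\end{theorem}
{\sc Proof.} Clearly, $3\le p\le n$. Take $\alpha',\alpha\in A(w)$ just to the left and just to the right of the gap. By Claim \ref{c:between}, the segment $[\alpha',\alpha]$ contains only one fraction of denominator at most $p$. Call it $q/p$.

The word $w$ does not have period $p$. Indeed, its prefix of length $p$ has the slope $q/p$ by Claim \ref{c:order}. If $w$ had period $p$, the same arc would serve for the whole of $w$, whereas $q/p\notin A(w)$.

Now slide a window of length $p$ along $w$, and count the 1s in it:
\[
\sigma_t=w_t+\cdots+w_{t+p-1},\qquad 0\le t\le n+1-p.
\]
We have $\sigma_t\ne\sigma_{t+1}$ exactly when $w_t\ne w_{t+p}$, so this happens at least once. Whenever it happens, Lemma \ref{l:swap} gives $w_{t+1}=\cdots=w_{t+p-1}$, and so
\[
\{\sigma_t,\sigma_{t+1}\}=\{0,1\}\quad\mbox{or}\quad\{\sigma_t,\sigma_{t+1}\}=\{p-1,p\}.
\]
Passing to $\bar w$ if necessary, assume that the first case occurs. Since $p\ge3$, the sets $\{0,1\}$ and $\{p-1,p\}$ are disjoint, so the sequence $\sigma_t$ can neither enter nor leave $\{0,1\}$. Thus $\sigma_t\le1$ for all $t$, and any two 1s of $w$ are at distance at least $p$.

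Suppose that the distances between successive 1s are not all equal. Then two neighbouring distances are, in some order, $e$ and $a$ with $p\le e<a$. By Lemma \ref{l:return}(ii), $\alpha'$ and $\alpha$ lie in one Farey interval of order $a-1\ge p$. This is impossible, since $q/p$ separates them. \hfill $\Box$

\section{The case of equally spaced 1s}
We now compute $c(w)$ for the words of Theorem \ref{t:gap}, starting from those with a single 1.

\begin{lemma}\label{l:single}
If $w=0^i10^{n-i}$, then $c(w)=\Phi(\max(i,n-i))/2$.
\end{lemma}
{\sc Proof.} Put $M=\max(i,n-i)$, so that $M\ge2$. A number $\alpha$ is a slope of $w$ exactly when $i\alpha$ differs from all the other points, that is, when $\alpha$ is not a fraction of denominator at most $M$. Hence $c(w)=1+\frac12\sum_{p=3}^M\varphi(p)=\Phi(M)/2$. \hfill $\Box$

\medskip
Call a word $0^i(10^{d-1})^k10^j$ of length $n+1$ with $k\ge1$ a {\it progression of step $d$}. Call it {\it full} if its 1s occupy a whole residue class modulo $d$ in $\{0,\ldots,n\}$.

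\begin{lemma}\label{l:several}
Let $w$ be a progression of step $d\ge3$. Then $c(w)=\varphi(d)/2$ if $w$ is full, and $c(w)=\varphi(d)$ otherwise.
\end{lemma}
{\sc Proof.} For each of the $\varphi(d)/2$ fractions $b/d\in(0,1/2)$ in lowest terms, let $J_b$ be the Farey interval of order $d-1$ containing it. These open intervals are disjoint by Claim \ref{c:between}, and they cover $A(w)$ by Lemma \ref{l:return}(i).

The point $b/d$ cuts $J_b$ into two Farey intervals of order $d$. Neither contains a gap of $A(w)$, since by Theorem \ref{t:gap} every gap contains a fraction of denominator at most $d$. (Here $\bar w$ contains $11$, so the word in that theorem is $w$ itself.) Hence $A(w)$ meets each of the two parts in a connected set.

By Claim \ref{c:cluster}, all $\alpha\ne b/d$ close enough to $b/d$ belong to $A(w)$, since the 1s of $w$ are then consecutive points of one cluster. The point $b/d$ itself belongs to $A(w)$ if and only if $w$ is full. So $J_b$ contains one component of $A(w)$ if $w$ is full, and two otherwise. \hfill $\Box$

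\section{Final computations}
A nonconstant word is a rotation word exactly when $c(w)\ge1$. Adding the two constant words, we get
\begin{equation}\label{e:excess}
f(n+1)=2+\sum_w c(w)-\sum_{w:\;c(w)\ge1}(c(w)-1).
\end{equation}
By Theorem \ref{t:gap}, only the words of Lemmas \ref{l:single} and \ref{l:several} and their complements contribute to the last sum. The former have at most one 1 among their first three letters, and the latter have at least two. So the two families are disjoint, and since $c(\bar w)=c(w)$, the complements just double the contribution.

By Lemma \ref{l:single}, the words with a single 1 and their complements contribute
\begin{equation}\label{e:single}
\sum_{i=0}^n\bigl(\Phi(\max(i,n-i))-2\bigr)=f_1(n)-2(n+1).
\end{equation}

Next, fix a step $d=l+1$, where $2\le l\le n-1$. There are $\lfloor t/d\rfloor$ progressions of step $d$ whose last 1 is at position $t$. Writing $n=md+r$ with $0\le r<d$, we see that their total number is
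\[
\sum_{t=0}^n\Bigl\lfloor\frac td\Bigr\rfloor=\frac{dm(m-1)}2+m(r+1)=\frac12\Bigl\lfloor\frac n{l+1}\Bigr\rfloor g(n,l).
\]
A full progression is determined by the position $i\ge0$ of its first 1, subject to $i<d$ and $i+d\le n$. So $h(n,l)$ of the progressions are full. By Lemma \ref{l:several}, the progressions of step $l+1$ and their complements contribute exactly $2f_2(n,l)$.

Substituting these contributions and Lemma \ref{l:total} into \eqref{e:excess}, and noting that $2+n(n+1)+2(n+1)=n^2+3n+4$, we obtain \eqref{e:main}. Theorem \ref{t:main} is proved. \hfill $\Box$

\medskip
The formula itself can also be shortened. Exchanging the order of summation turns \eqref{e:single} into $\sum_{p=3}^n\varphi(p)\bigl(n+1-p+h(n,p-1)\bigr)$. The terms with $h$ then cancel against those in $2f_2$, and we are left with
\[
f(n+1)=n^2+n+2+\sum_{p=3}^n\Bigl(\frac{\varphi(p)}2(n+1-p)(n+p-2)-2(\varphi(p)-1)\sum_{t=0}^n\Bigl\lfloor\frac tp\Bigr\rfloor\Bigr).
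\]
This gives $f(6)=64$, $f(7)=112$ and $f(10)=504$, in agreement with the table in \cite{fj}.

\end{document}
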